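\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}
\usepackage{enumitem}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\title{Rational homology projective planes with three cyclic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

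\begin{abstract}
A rational homology projective plane with cyclic quotient singularities has at most three singular points if the first homology of its smooth locus vanishes. We study the extremal case, with no assumption on the index or on the canonical divisor. If none of the three points is a rational double point, we prove that the surface is isomorphic to a weighted projective plane. If one of them is, and the other two have multiplicity at least four, we prove that the singularities are those of a weighted hypersurface $xy=z^a+w^b$.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{rational homology projective plane}, or a \emph{$\Q$-homology $\CP^2$}, we mean a normal projective complex surface $S$ with quotient singularities and with the Betti numbers of $\CP^2$. We write $S^0$ for its smooth locus. Koll\'ar asked for a classification of these surfaces \cite[Problem 26]{Kol08}. Those with $-K_S$ ample have been classified by Lacini \cite{Lac24}. For $K_S$ ample there are infinite series of examples \cite{Kol08, HK12}, but no classification.

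The case that is tied to pseudofree circle actions on the $5$-sphere is the following.

\begin{problem}[{\cite[Problems 1.3 and 1.4]{JPP24}}]\label{prob}
Determine the $\Q$-homology $\CP^2$'s with $\pi_1(S^0)=1$ and, more generally, those with $H_1(S^0;\Z)=0$.
\end{problem}

Jo, Park and Park found the possible singularity types in index at most three, up to two undecided cases \cite{JPP24}. Building on work of Hwang and Keum, they then solved the algebraic Montgomery--Yang problem. For cyclic singularities their result reads as follows.

\begin{theorem}[{\cite[Theorem 1.5]{JPP26}}]\label{thm:AMY}
A $\Q$-homology $\CP^2$ with cyclic singularities and $H_1(S^0;\Z)=0$ has at most three singular points.
\end{theorem}

They name the classification of singularity types as the next task. In this article we take it up, in all indices at once, for the surfaces that attain the bound of Theorem \ref{thm:AMY}.

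\subsection*{Three non-Gorenstein points}
The bound is attained by the weighted projective planes. Our main result says that these are the only examples without a rational double point.

\begin{theorem}\label{thm:main}
Let $S$ be a $\Q$-homology $\CP^2$ with cyclic singularities and $H_1(S^0;\Z)=0$. Suppose that at least three singular points of $S$ are not rational double points. Then $S$ is isomorphic to a weighted projective plane $\CP(p_1,p_2,p_3)$ with pairwise coprime weights.
\end{theorem}

In particular such a surface is rational, as predicted by \cite[Conjecture 29]{Kol08}, and its smooth locus is simply connected. In the ample case the theorem sharpens Theorem \ref{thm:AMY}.

\begin{corollary}
Let $S$ be a $\Q$-homology $\CP^2$ with cyclic singularities and $H_1(S^0;\Z)=0$. If $K_S$ is ample, then $S$ has at most two non-Gorenstein points.
\end{corollary}

\subsection*{Three singular points, one of them Gorenstein}
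A cyclic singularity whose minimal resolution is a chain of curves of self-intersections $-b_1,\dots,-b_l$ has multiplicity $2+\sum(b_j-2)$. It is a rational double point exactly when the multiplicity is two.

\begin{theorem}\label{thm:second}
Let $S$ be a $\Q$-homology $\CP^2$ with $H_1(S^0;\Z)=0$ and three singular points, all cyclic. Suppose that one of them is a rational double point and that the other two have multiplicity at least four. Then the singularities of $S$ are
\begin{equation}\label{eq:type}
\tfrac1p(a,b),\quad \tfrac1q(a,b),\quad A_{t-1},\qquad\text{where}\quad p+q=abt,\quad \gcd(p,q)=\gcd(a,b)=1,
\end{equation}
for some integers $p,q,t\ge2$ and $a,b\ge1$. Conversely, every type \eqref{eq:type} is realized by
\[
S(p,q;a,b):=\{xy=z^a+w^b\}\subset \CP(p,q,bt,at),
\]
which is a log del Pezzo $\Q$-homology $\CP^2$ with simply connected smooth locus.
\end{theorem}

Together, the two theorems answer both parts of Problem \ref{prob} in terms of singularity types for three cyclic singular points, unless the multiplicities are $(2,2,m)$ or $(2,3,m)$.

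\begin{remark}
We do not classify these two remaining patterns. Example \ref{ex} shows that new types occur for the first of them. We also say nothing about non-cyclic singularities or about surfaces with fewer singular points. Theorem \ref{thm:second} determines the singularities only, and does not exclude that a type \eqref{eq:type} also occurs with $K_S$ ample. For $-K_S$ ample, our statements can presumably be extracted from the lists of \cite{Lac24}, which we do not use.
\end{remark}

The proof starts from the idea of \cite{JPP26}, which refines the use of Donaldson's theorem in \cite{Lis07, JPP24}. Replacing the singular points by the dual plumbings gives a definite $4$-manifold, and in its diagonal lattice the canonical class becomes a vector $(3,1,\dots,1)$. We use not one such vector but a whole family, indexed by a product $V_1\times V_2\times V_3$, where $|V_i|$ is the multiplicity of the $i$th point. Each vector has exactly one entry $\pm3$, and the position and sign of this entry partition the product into boxes. We analyze these partitions and find classes of $(-1)$-curves that join the ends of two exceptional chains. Two such classes determine the surface in Theorem \ref{thm:main}, and one determines the singularities in Theorem \ref{thm:second}.

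The description of a linear lattice by a set of points goes back to Riemenschneider \cite{Rie74} and de Jong--van Straten \cite{dJvS98}. Families of characteristic vectors of equal norm on a plumbing appear in \cite{OS03}, and our lattice problem is a relative of Greene's changemaker problem \cite{Gre13}.

\section{Preliminaries}

Throughout Sections 2--5 and Section 6.1, $S$ is a $\Q$-homology $\CP^2$ with $H_1(S^0;\Z)=0$ and three singular points $P_1,P_2,P_3$, all cyclic. We denote their orders by $p_i$ and their multiplicities by $m_i$, and put $n=p_1p_2p_3$.

\subsection{Results from Algebraic Geometry}
Let $\tilde S\to S$ be the minimal resolution and $D$ its reduced exceptional divisor. Over a point of type $\frac1p(1,q)$ lies a chain $D_1+\dots+D_l$ with $D_j^2=-b_j$ and $p/q=[b_1,\dots,b_l]$.

The following facts are standard; see \cite{Kol08} and \cite[Lemma 3]{HK11}. The lattice $\Pic(\tilde S)=H^2(\tilde S;\Z)$ is unimodular, and $K_{\tilde S}^2=9-L$, where $L$ is the number of components of $D$. The quotient of $\Pic(\tilde S)$ by these components is $\Cl(S)=H^2(S^0;\Z)$. It is freely generated by an ample class $H$ with $H^2=1/n$, and $H$ generates each local class group. The $p_i$ are pairwise coprime, and one of $\pm K_S$ is ample. Finally,
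\begin{equation}\label{eq:noether}
K_S^2=9-\sum_i c(P_i),
\end{equation}
where $c(P)$ depends only on the singularity and $c(A_{t-1})=t-1$.

\begin{theorem}[Orbifold BMY inequality \cite{Miy84, KNS89}]\label{thm:BMY}
If $K_S$ is ample, then $K_S^2\le 3e_{\rm orb}(S)=3\sum_i 1/p_i$.
\end{theorem}

For $C\in\Pic(\tilde S)$, write $\deg(C)H$ for its image in $\Cl(S)$. We say that $C$ \emph{misses} a chain if $C\cdot D_j=0$ for all $j$. It meets the chain \emph{at the first end} if $C\cdot D_j=\delta_{j1}$, and \emph{at the last end} if $C\cdot D_j=\delta_{jl}$.

\begin{lemma}\label{lem:deg}
Let $C,C'\in\Pic(\tilde S)$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $C$ misses the chain over $P_i$, then $p_i$ divides $\deg C$.
\item If $C$ and $C'$ meet that chain at opposite ends, then $P_i$ has type $\frac1{p_i}(\deg C,\deg C')$.
\item Suppose that $C$ and $C'$ meet the chains indexed by $J\subset\{1,2,3\}$ at opposite ends, and that every other chain is missed by one of them. Then
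\[
\frac{\deg C\,\deg C'}{n}=C\cdot C'+\sum_{i\in J}\frac1{p_i}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The local class group is the cokernel of the matrix $(-D_j\cdot D_k)$. It is generated by the class dual to $D_l$, and the class dual to $D_1$ is $q$ times this generator. Since $H$ also generates it, (1) and (2) follow. For (3), note that the $(1,l)$ entry of the inverse matrix is $1/p$.
\end{proof}

\subsection{Topological and Smooth Obstructions}
Fix a singular point with chain $[b_1,\dots,b_l]$ and multiplicity $m$. Let $V_*$ be a totally ordered set of $m$ elements, with a nondecreasing \emph{height} $h\colon V_*\to\{1,\dots,l\}$ that takes the value $j$ exactly $b_j-2+\delta_{j1}+\delta_{jl}$ times. The first element $\alpha$ and the last element $\omega$ are the \emph{ends}, and the other elements are \emph{interior}.

Let $E$ be the positive definite lattice with orthonormal basis $e_x$ $(x\in V_*)$ and $c_1,\dots,c_{l-1}$. Put $c_0=c_l=0$ and
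\[
d_j=\sum_{h(x)=j}e_x+c_{j-1}-c_j,\qquad u_x=e_x-\sum_{j<h(x)}c_j,\qquad \kappa_x=2u_x-\sum_{y}e_y+\sum_j c_j .
\]
All entries of $\kappa_x$ are $\pm1$. A direct computation gives
\begin{equation}\label{eq:points}
d_j\cdot d_k=-D_j\cdot D_k,\quad u_x\cdot d_j=\delta_{j1},\quad \kappa_x\cdot d_j=-K_{\tilde S}\cdot D_j,\quad (u_x-u_y)^2=2+|h(x)-h(y)|,
\end{equation}
the last one for $x\ne y$.

The $d_j$ and the differences $u_x-u_y$ span primitive sublattices of ranks $l$ and $m-1$, each the orthogonal complement of the other. We call the second one $\Lambda_*$. It has no vector of norm one, since the $e_x$-coefficients of its vectors sum to zero and determine them. By Riemenschneider's point rule \cite{Rie74}, the consecutive differences identify $\Lambda_*$ with the intersection lattice of $-X(p,p-q)$. Here $X(p,q)$ is the negative definite linear plumbing bounded by $L(p,q)$.

Let $V_i,E_i,\Lambda_i,\alpha_i,\omega_i$ be these objects for $P_i$, and put
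\[
V=V_1\times V_2\times V_3,\qquad \Lambda=\Lambda_1\oplus\Lambda_2\oplus\Lambda_3,\qquad N=1+\sum_i(m_i-1).
\]
In $\Pic(\tilde S)\oplus E_1\oplus E_2\oplus E_3$, the vectors $(D_j,d_j)$ of all three chains span a primitive isotropic sublattice $I$. So $\Gamma=I^\perp/I$ is unimodular, and it is positive definite of rank $N$. By \eqref{eq:points} we may define, for $\mathbf x=(x_1,x_2,x_3)\in V$,
\[
\Phi(\mathbf x)=\tfrac12\,(K_{\tilde S},\kappa_{x_1},\kappa_{x_2},\kappa_{x_3})\in\tfrac12\Gamma .
\]

The next statement is a variant of \cite[Theorem 1.3]{JPP26}. We include a proof because we need all the vectors $\Phi(\mathbf x)$, and no condition at points of even order.

\begin{proposition}\label{prop:diag}
We have $\Gamma\cong\Z^N$, and $\Lambda\subset\Gamma$ is primitive of corank one. In an orthonormal basis, each $\Phi(\mathbf x)$ has one entry $\pm\frac32$, and its other entries are $\pm\frac12$.
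\end{proposition}

\begin{proof}
Send $(C,\mu)\in I^\perp$ to the pair formed by the image of $C$ in $\Cl(S)$ and the restriction of $\mu$ to $\Lambda$. This identifies $\Gamma$ isometrically with the set of $(A,\lambda)\in\Cl(S)\oplus\Lambda^*$ whose classes correspond, for each $i$, under an isomorphism between the local class group at $P_i$ and $\Lambda_i^*/\Lambda_i$. In particular $\Gamma/\Lambda\cong\Cl(S)\cong\Z$. Evaluating on $e_\alpha$ shows that this isomorphism takes the generator dual to $D_1$ to plus or minus the class dual to the first basis vector of $\Lambda_i$.

The map $(z_1,z_2)\mapsto(z_1,\bar z_2)$ induces an orientation-reversing diffeomorphism $L(p,q)\to L(p,p-q)$. It preserves each of the two core circles, which are the meridians of the end spheres of the plumbings. Remove cone neighborhoods of the $P_i$ from $S$, and use this map to glue in the manifolds $-X(p,p-q)$. We obtain a closed smooth $4$-manifold $W$.

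By the Mayer--Vietoris sequence, $H^2(W;\Z)$ has the same description as $\Gamma$, with gluing isomorphisms that agree with the previous ones up to sign. A sign is absorbed by the isometry $-1$ of $\Lambda_i$. Hence $\Gamma$ is the intersection lattice of $W$, and $\Gamma\cong\Z^N$ by Donaldson's theorem \cite{Don87}.

The vector $2\Phi(\mathbf x)$ is characteristic, and its norm is $9-L+\sum_i(m_i+l_i-1)=N+8$. So its entries are odd, and their squares are $9,1,\dots,1$.
\end{proof}

We regard the $N$ entries of $\Phi$ as functions on $V$ and call them \emph{coordinates}. We write $\mathbf e_f$ for the basis vector belonging to the coordinate $f$, and we change its sign whenever convenient. Since $\Phi(\mathbf x)-\Phi(\mathbf y)=\sum_i(u_{x_i}-u_{y_i})$, every coordinate is a sum of three functions of one variable. So $f(y)-f(x)$ makes sense for $x,y\in V_i$. The last formula of \eqref{eq:points} gives the identity on which everything below rests:
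\begin{equation}\label{eq:tau}
\tau(x,y,w):=\sum_f\bigl(f(y)-f(x)\bigr)\bigl(f(y)-f(w)\bigr)=1\qquad\text{for } x<y<w \text{ in } V_i .
\end{equation}
It is unchanged when the order of $V_i$ is reversed.

The \emph{support} of a coordinate is the set of $i$ such that it depends on $x_i$. A coordinate with support $\{i\}$ is \emph{private} to $V_i$, and one with support $\{1,2,3\}$ is \emph{central}.

\begin{lemma}\label{lem:prim}
No coordinate is constant, and the following hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Let each $V_i$ be partitioned into $k_i$ blocks. If more than $\sum_i(k_i-1)$ coordinates are constant on all products of blocks, then every block is a single point.
\item If some coordinate is private to $V_i$, then every coordinate depends on $x_i$.
\item For $i\ne j$, the vectors $u_{\alpha_i}-u_{\omega_i}$ and $u_{\alpha_j}-u_{\omega_j}$ are not congruent modulo $2\Gamma$.
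\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ generate $\Lambda^\perp$. Since $\Lambda=\sigma^\perp$ has no vector of norm one, no entry of $\sigma$ is zero. Every linear relation among the coordinates, modulo constants, is a multiple of $\sigma$. So every proper subset of the coordinates is linearly independent modulo constants. In particular no coordinate is constant.

In (1), the given coordinates are dependent, so they are all the coordinates. These distinguish the points of $V$.

For (2), let $F$ be the set of coordinates that are not private to $V_i$. It is a proper subset. Let $\Lambda'$ be the sum of the other two $\Lambda_j$, which lies in $\Q^F$. The projection of $\Lambda_i$ to $\Q^F$ is orthogonal to $\Lambda'$. Together they span $\Q^F$, since $\sigma\notin\Q^F$. If $f$ did not depend on $x_i$, then $\mathbf e_f$ would be orthogonal to this projection. It would then lie in $\Lambda'\otimes\Q$, hence in $\Lambda$, which is impossible.

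In (3), the difference of the two vectors is not in $2\Lambda$, and $\Lambda$ is primitive.
\end{proof}

\subsection{Boxes and ears}
The \emph{width} of a coordinate $f$ on $V_i$ is the maximum of $f(y)-f(x)$ for $x,y\in V_i$. The three widths add up to at most $3$. A \emph{box} of $f$ is a nonempty set of the form $\{f=\frac32\}$ or $\{f=-\frac32\}$. It is a product of subsets of the $V_i$, and these subsets are proper exactly for $i$ in the support of $f$. A coordinate of total width $2$ has one box, and one of total width $3$ has two.

By Proposition \ref{prop:diag}, \emph{the boxes partition $V$}. A box is called a \emph{slab}, a \emph{tile} or \emph{central} according as its support has one, two or three elements. An \emph{$ij$-tile} is a tile with support $\{i,j\}$. Boxes with disjoint supports would intersect. An $ij$-tile and an $ik$-tile have disjoint projections to $V_i$.

Call $V_i$ \emph{flat} if all coordinates have width at most one on it. A coordinate that depends on $x_i$ then cuts $V_i$ into two parts. It is \emph{separating} on $V_i$ if each part contains an end. Otherwise the part that contains no end is its \emph{pocket}.

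\begin{lemma}\label{lem:flat}
Let $V_i$ be flat.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For $x<y<w$ in $V_i$, exactly one coordinate separates $y$ from both $x$ and $w$. In particular, each interior point lies in the pocket of exactly one coordinate.
\item If the support of a box contains $i$, then its projection to $V_i$ either contains exactly one end or is a pocket.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is \eqref{eq:tau}. For (2), suppose that a box of $f$ has a projection containing both ends. Take a line in the direction of $V_i$ that meets this box, and a point of the line lying over the pocket of $f$. This point is in a box of another coordinate. The projection of that box contains no end, so it is a second pocket, contrary to (1).
\end{proof}

We shall use the following notation when $V_2$ and $V_3$ are flat. Write a coordinate with support $\{1,2\}$ as $f_1(x_1)+f_2(x_2)$, where $f_2$ takes the values $\pm\frac12$. Choose its sign so that $f_2=\frac12$ at $\alpha_2$ if $f$ is separating on $V_2$, and on the pocket otherwise. Then $f_1(x)\in\{0,\pm1\}$, and $f_1(x)\neq0$ exactly when a box of $f$ meets the \emph{slice} $\{x\}\times V_2\times V_3$. Put
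\[
\pi_x=\sum_f f_1(x)\,\mathbf e_f,
\]
summed over the coordinates with support $\{1,2\}$. Define $\pi'_x$ in the same way from those with support $\{1,3\}$.

\begin{definition}
An \emph{ear} is a coordinate with support $\{i,j\}$ whose only box is $\{\varepsilon\}\times\{\varepsilon'\}\times V_k$, where $\varepsilon$ and $\varepsilon'$ are ends of $V_i$ and $V_j$. We say that it \emph{joins} $\varepsilon$ to $\varepsilon'$.
\end{definition}

\begin{lemma}\label{lem:ear}
An ear joining $\varepsilon\in V_i$ to $\varepsilon'\in V_j$ gives a class $C\in\Pic(\tilde S)$ with $C^2=K_{\tilde S}\cdot C=-1$. This class meets the chains over $P_i$ and $P_j$ at the corresponding ends and misses the third chain. Two ears with no common end give orthogonal classes.
\end{lemma}

\begin{proof}
Up to sign, the ear is $f=\delta_\varepsilon(x_i)+\delta_{\varepsilon'}(x_j)-\frac12$. So $\mathbf e_f$ pairs with $\Lambda$ as $e_\varepsilon+e_{\varepsilon'}$ does, and it has a representative of the form $(-C,e_\varepsilon+e_{\varepsilon'})$. Orthogonality to $I$ gives the intersection numbers of $C$ with the chains. From $\mathbf e_f^2=1$ we get $C^2=-1$. At a point of the box, $3=2\Phi\cdot\mathbf e_f=-K_{\tilde S}\cdot C+2$. The last claim holds because distinct basis vectors are orthogonal.
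\end{proof}

The hypotheses of Theorems \ref{thm:main} and \ref{thm:second} can be stated together:
\begin{equation}\label{eq:hyp}
\text{there are no } i\ne j \text{ with } m_i=2 \text{ and } m_j\le3. \tag{$\dagger$}
\end{equation}

\begin{theorem}\label{thm:ears}
Assume \eqref{eq:hyp}. After renumbering the singular points, one of the following holds.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item One end of $V_1$ is joined by an ear to an end of $V_2$, and the other end of $V_1$ is joined by an ear to an end of $V_3$.
\item We have $m_3=2$, and an ear joins an end of $V_1$ to an end of $V_2$.
\end{enumerate}
\end{theorem}

The next two sections prove this theorem, and \eqref{eq:hyp} is assumed in both.

\section{The Central Case (Proof of Theorem \ref{thm:ears}, First Part)}

Suppose that there is a central coordinate $g$. It has width one on each factor, so it cuts $V_i=A_i\sqcup B_i$, and its boxes are $A_1\times A_2\times A_3$ and $B_1\times B_2\times B_3$. A slab would meet one of them, so there are no slabs. For the same reason every $ij$-tile lies over $A_i\times B_j$ or over $B_i\times A_j$.

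\begin{lemma}
All three factors are flat.
\end{lemma}

\begin{proof}
Otherwise, after renumbering, some coordinate $f_0$ has width two on $V_1$ and width one on $V_2$. Its boxes must be $M\times B_2\times V_3$ and $M'\times A_2\times V_3$, with $M\subset A_1$ and $M'\subset B_1$.

Any $23$-tile would meet one of these, so there is none. A coordinate of width two on $V_3$ and one on $V_1$ has two boxes whose projections cover $V_1$. A coordinate of width two on $V_2$ and one on $V_1$ has a box $A_1\times Y\times V_3$ with $Y\subset B_2$. In either case some box would meet $M\times B_2\times V_3$. Hence $V_2$ and $V_3$ are flat, and by Lemma \ref{lem:flat}(2) the central coordinates are separating on both.

The description of the boxes of $f_0$ applies with any central coordinate in place of $g$. So all central coordinates cut $V_2$ into $A_2$ and $B_2$. For $x\in M$, the set $\{x\}\times A_2\times V_3$ meets no tile. It is therefore covered by central boxes, one for each central coordinate, and each of them contains exactly one end of $V_3$. Thus there is exactly one further central coordinate $g'$. Its boxes are $A_1'\times A_2\times B_3$ and $B_1'\times B_2\times A_3$, where $M\subset A_1'$ and $M'\subset B_1'$.

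In the slice of any $y\in V_1$, the central boxes now cover one of the four halves $A_2\times V_3$, $B_2\times V_3$, $V_2\times A_3$, $V_2\times B_3$. The complementary half is covered by tiles with a common support. One of them contains an end, and the others lie over pockets. So
\[
\varpi_y:=\pi_y+\pi'_y=\pm\mathbf e_{H(y)}+\sum_{Z\in\cZ(y)}\mathbf e_Z ,
\]
where $H(y)$ is separating and $\cZ(y)$ is a set of coordinates with pockets. The term $\pm\mathbf e_{H(y)}$ determines $\cZ(y)$. We have $\varpi=\theta$ on $M$ and $\varpi=-\theta$ on $M'$, where $\theta=\pm\mathbf e_{f_0}$, and $\varpi\cdot\theta=0$ elsewhere. The remaining coordinates have width at most one on $V_1$, so
\[
(\varpi_y-\varpi_x)\cdot(\varpi_y-\varpi_w)\le1\qquad\text{for } x<y<w .
\]

Choose $x\in M$ and $x'\in M'$, and order $V_1$ so that $x<x'$. If $\alpha_1\notin M$, the left side is at least $2$ for the triple $(\alpha_1,x,x')$. Hence $\alpha_1\in M$, and likewise $\omega_1\in M'$.

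For $y\notin M\cup M'$, the triple $(\alpha_1,y,\omega_1)$ gives $\varpi_y^2\le2$, that is, $|\cZ(y)|\le1$. Let $y<y'$ both lie outside $M\cup M'$. The triple $(\alpha_1,y,y')$ gives $\varpi_y\cdot(\varpi_y-\varpi_{y'})\le1$. An element of $\cZ(y)\setminus\cZ(y')$ would contribute $1$ to this product, and $H(y)$ would then contribute at least $1$ more. So $\cZ(y)\subset\cZ(y')$, and by symmetry the two sets are equal.

Suppose that neither $V_2$ nor $V_3$ has a private coordinate. Then $V_2$ and $V_3$ together have at most one pocket. If there is one, every coordinate is constant on it, so it is a single point. Hence $m_2+m_3\le5$, contrary to \eqref{eq:hyp}.

So one of them has a private coordinate. By Lemma \ref{lem:prim}(2) it is $V_2$, since $f_0$ does not depend on $x_3$, and every coordinate depends on $x_2$. Then
\[
u_{\alpha_1}-u_{\omega_1}=\pm\mathbf e_g\pm\mathbf e_{g'}+2\theta,\qquad u_{\alpha_3}-u_{\omega_3}=\pm\mathbf e_g\pm\mathbf e_{g'},
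\]
contrary to Lemma \ref{lem:prim}(3).
\end{proof}

In particular, each coordinate with a two-element support has a single box.

\begin{lemma}\label{lem:rect}
Let $A\subset V_i$ and $B\subset V_j$ each contain exactly one end. Suppose that $A\times B\times V_k$ is a union of $t$ tiles with support $\{i,j\}$. Then $A$ and $B$ can be partitioned into $t+1$ blocks in total, so that both projections of each of these tiles are unions of blocks, and the tile through the two ends lies over a product of two blocks.
\end{lemma}

\begin{proof}
We regard the tiles as subsets of $A\times B$. Let $A^0\times B^0$ be the one through the two ends. The other tiles through the end in $B$ project to pockets $A^1,\dots,A^r$, and $A=A^0\sqcup\dots\sqcup A^r$. Similarly $B=B^0\sqcup\dots\sqcup B^s$.

Any further tile would be a product of two pockets. By Lemma \ref{lem:flat}(1) it would lie in $A^0\times B^0$. So there is none, and $t=1+r+s$.

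For $\mu,\nu\ge1$, the set $A^\mu\times B^\nu$ is covered by the tile over $A^\mu$ and the tile over $B^\nu$. These are disjoint, so it lies in one of them. Also $A^\mu\times B^0$ lies in the tile over $A^\mu$, and $A^0\times B^\nu$ lies in the tile over $B^\nu$. So the sets $A^\mu$ and $B^\nu$, with $\mu,\nu\ge0$, are the required blocks.
\end{proof}

Call the eight triples of ends the \emph{corners}. By Lemma \ref{lem:flat}(2), the two boxes of a central coordinate contain a pair of antipodal corners and no other corner. A tile that contains a corner contains an edge of the cube of corners. So the number of central coordinates is one, two or four.

\medskip
\textbf{Case 1: one central coordinate.} The six remaining corners form a hexagon, which is covered by three disjoint edges. After exchanging the $A_i$ with the $B_i$ if necessary, the tiles through these edges lie over $A_1\times B_2$, $A_2\times B_3$ and $A_3\times B_1$.

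Let $(x_1,x_2)\in A_1\times B_2$, and let $x_3$ be the end in $A_3$. The point $(x_1,x_2,x_3)$ is in no central box and in no $13$-tile. It is in no $23$-tile either, because $x_3$ lies in the projection of a $13$-tile. So it is in a $12$-tile. Thus Lemma \ref{lem:rect} applies to $A_1\times B_2$, and likewise to the other two rectangles.

If they contain $t$ tiles in all, we obtain $t+3$ blocks. The $t$ coordinates of the tiles, together with $g$, are constant on products of blocks. By Lemma \ref{lem:prim}(1) all blocks are points. So the three tiles through corners belong to ears, and (A) holds.

\medskip
\textbf{Case 2: two central coordinates $g$ and $g'$.} Number the factors and label the ends so that $g$ covers the corners $(\alpha_1,\alpha_2,\alpha_3)$ and $(\omega_1,\omega_2,\omega_3)$, while $g'$ covers $(\alpha_1,\alpha_2,\omega_3)$ and $(\omega_1,\omega_2,\alpha_3)$. Let $A_i$ and $A_i'$ be the parts of $V_i$ that contain $\alpha_i$, and let $B_i$ and $B_i'$ be their complements. The boxes are disjoint, so $A_3'=A_3$. The four central boxes are thus
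\[
A_1\times A_2\times A_3,\quad B_1\times B_2\times B_3,\quad A_1'\times A_2'\times B_3,\quad B_1'\times B_2'\times A_3 .
\]

We claim that one of $A_2$, $A_2'$ contains the other. Suppose that $x\in A_2\setminus A_2'$ and $x'\in A_2'\setminus A_2$. The point $(\alpha_1,x,\omega_3)$ lies in a tile. This tile avoids the points $(\alpha_1,x,\alpha_3)$ and $(\alpha_1,\alpha_2,\omega_3)$, which are in central boxes. So it is a $23$-tile. For the same reason its projection to $V_2$ contains none of $\alpha_2$, $\omega_2$, $x'$. If $x<x'$, then its coordinate and $g'$ both separate $x$ from $\alpha_2$ and $x'$. If $x'<x$, then its coordinate and $g$ both separate $x$ from $x'$ and $\omega_2$. Both contradict Lemma \ref{lem:flat}(1), and the claim follows.

The same holds for $A_1$ and $A_1'$. Two strict inclusions in the same direction would make two central boxes meet. After exchanging $g$ with $g'$ and reversing $V_3$ if necessary, we may therefore assume that $A_1\subset A_1'$ and $A_2'\subset A_2$.

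Put $Q_1=A_1'\setminus A_1$ and $Q_2=A_2\setminus A_2'$. The complement of the central boxes is the disjoint union of
\[
A_1\times B_2\times V_3,\quad B_1'\times A_2'\times V_3,\quad Q_1\times V_2\times A_3,\quad V_1\times Q_2\times B_3 .
\]
Hence every $13$-tile lies over $Q_1\times A_3$, and every $23$-tile over $Q_2\times B_3$. Every $12$-tile lies over $A_1\times B_2$, $B_1'\times A_2'$ or $Q_1\times Q_2$. It follows that the first two sets are unions of $12$-tiles, say $t$ in all.

Looking at $Q_1\times\{\alpha_2\}\times A_3$, we see that the third set is a union of $13$-tiles. Their projections to $V_1$ are pockets, hence disjoint. So each of them lies over the product of a pocket with $A_3$. The fourth set is a union of $23$-tiles in the same way. Let $t'$ be the total number of $13$-tiles and $23$-tiles.

Take the $t+2$ blocks given by Lemma \ref{lem:rect}, the $t'$ pockets, and the sets $A_3$ and $B_3$. These are $t+t'+4$ blocks, and $t+t'+2$ coordinates are constant on their products. By Lemma \ref{lem:prim}(1) all blocks are points. So $m_3=2$, the tile through $(\alpha_1,\omega_2)$ belongs to an ear, and (B) holds.

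\medskip
\textbf{Case 3: four central coordinates.} In any slice $\{x\}\times V_2\times V_3$, the four central boxes contain the four pairs of ends. So the projection of a $12$-tile to $V_2$ contains no end. By symmetry, no coordinate of a tile is separating on any factor.

By Lemma \ref{lem:prim}(2), at least two factors have no private coordinate. For each of these, $u_{\alpha_i}-u_{\omega_i}$ has entries $\pm1$ at the four central coordinates and $0$ elsewhere. This contradicts Lemma \ref{lem:prim}(3), so the case does not occur.

\section{The Non-Central Case (Proof of Theorem \ref{thm:ears}, Second Part)}

Suppose now that there is no central coordinate. Tiles of all three supports cannot occur. Indeed, there would then be no slabs. Choose $x_1$ in the projection of a $13$-tile, $x_2$ in that of a $12$-tile, and $x_3$ in that of a $23$-tile. Then $(x_1,x_2,x_3)$ would lie in no box.

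So after renumbering, the support of every box contains $1$. No coordinate depends on both $x_2$ and $x_3$. By Lemma \ref{lem:prim}(2), $V_2$ and $V_3$ therefore have no private coordinates. Thus
\[
V_1=W_0\sqcup W_2\sqcup W_3,
\]
where the slice of $x$ is covered by a slab if $x\in W_0$, by $12$-tiles if $x\in W_2$, and by $13$-tiles if $x\in W_3$. The sets $W_2$ and $W_3$ are nonempty. A coordinate of width two on $V_2$ would force $W_2=V_1$. So $V_2$ is flat, and so is $V_3$.

We write $\alpha,\omega$ for the ends of $V_1$. Two points of $V_1$ are in the same \emph{class} if their slices meet the same boxes. Let $\eta_x$ be the vector of values of the private coordinates at $x$. It has one entry $\pm\frac32$ if $x\in W_0$, and none otherwise. The coordinates at which such entries occur are the \emph{slab coordinates}. The identity \eqref{eq:tau} on $V_1$ reads
\begin{equation}\label{eq:star}
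(\pi_y-\pi_x)\cdot(\pi_y-\pi_w)+(\pi'_y-\pi'_x)\cdot(\pi'_y-\pi'_w)+(\eta_y-\eta_x)\cdot(\eta_y-\eta_w)=1 .
\end{equation}
We call the last summand the \emph{$\eta$-term}. It is at least $0$ if none of $x,y,w$ is in $W_0$, and at least $-1$ if exactly one of them is.

For $x\in W_2$, Lemma \ref{lem:flat}(2) gives
\[
\pi_x=\mathbf e_{H(x)}-\mathbf e_{H'(x)}+\sum_{Z\in\cZ(x)}\mathbf e_Z .
\]
Here $H(x)$ and $H'(x)$ are the distinct separating coordinates whose boxes in the slice contain $\alpha_2$ and $\omega_2$, respectively. The pockets of the elements of $\cZ(x)$ fill the rest of $V_2$. The pair $(H(x),H'(x))$ determines $\cZ(x)$ and the class of $x$.

For $x,y\in W_2$, each coordinate contributes a nonnegative amount to $\pi_y\cdot(\pi_y-\pi_x)$. This product vanishes only if $\pi_x=\pi_y$. Moreover,
\begin{equation}\label{eq:step}
\pi_y\cdot(\pi_y-\pi_x)\le1\quad\Longrightarrow\quad \cZ(y)\subset\cZ(x),\ \text{ and }\ H(x)=H(y)\ \text{ or }\ H'(x)=H'(y).
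\end{equation}

Call $W_2$ \emph{regular} if the number of coordinates with support $\{1,2\}$ is $\nu_2+m_2-1$, where $\nu_2$ is the number of classes in $W_2$. The same notation, and the next lemma, apply to $W_3$.

\begin{lemma}\label{lem:fan}
Suppose that $W_2$ can be listed as $x_1,x_2,\dots$ so that $\pi_{x_j}\cdot(\pi_{x_j}-\pi_{x_i})\le1$ for $i<j$. Then $W_2$ is regular and $m_2=\pi_{x_1}^2$. Moreover, some coordinate has only one box, and this box is the product of the class of $x_1$, an end of $V_2$, and $V_3$.
\end{lemma}

\begin{proof}
By \eqref{eq:step}, any two of the pairs $(H(x),H'(x))$ agree in one entry. So they all agree in the same entry. After reversing $V_2$ if necessary, $H'(x)=H_*$ for all $x\in W_2$. Different classes then have different $H(x)$, so there are $\nu_2+1$ separating coordinates.

By \eqref{eq:step} again, every coordinate with a pocket lies in $\cZ(x_1)$. The part of $V_2$ cut off by $H(x)$ is obtained from the part of $H_*$ containing $\alpha_2$ by removing whole pockets. So every coordinate is constant on each pocket, and the pockets are single points. There are thus $m_2-2$ of them, which gives the first two claims. The coordinate $H(x_1)$ has the stated box.
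\end{proof}

\begin{lemma}\label{lem:count}
Suppose that $W_2$ and $W_3$ are regular, and that each slab coordinate has only one box and is constant on every class. Then every class is a single point.
\end{lemma}

\begin{proof}
Let $\nu_0$ be the number of slabs. Take as blocks the $\nu_0+\nu_2+\nu_3$ classes of $V_1$ and the points of $V_2$ and $V_3$. There are $\nu_0+\nu_2+\nu_3+(m_2-1)+(m_3-1)$ coordinates that have a box, and all of them are constant on products of blocks. Now apply Lemma \ref{lem:prim}(1).
\end{proof}

Suppose first that both $\alpha$ and $\omega$ lie in $W_0$. Each $y\in W_2$ lies between one of the ends and a point of $W_3$, so \eqref{eq:star} gives $\pi_y^2\le2$. Hence $V_2$ has no pocket, and $m_2=2$. Likewise $m_3=2$, contrary to \eqref{eq:hyp}.

We may therefore assume that $\alpha\in W_2$. For $y<y'$ in $W_3$, the triple $(\alpha,y,y')$ gives $\pi'_y\cdot(\pi'_y-\pi'_{y'})\le1$. So Lemma \ref{lem:fan} applies to $W_3$, listed in decreasing order. In particular $W_3$ is regular.

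\medskip
\textbf{Case 1: $\omega\in W_3$.} By symmetry, Lemma \ref{lem:fan} also applies to $W_2$, listed in increasing order.

Let $y\in W_0$, and let $f$ be its slab coordinate, with $f(y)=\frac32$. In $\tau(\alpha,y,\omega)$ the coordinate $f$ contributes at least $1$, and the others contribute at least $0$. So $f(\alpha)=f(\omega)=\frac12$.

Now let $\alpha<x<y$, and consider $\tau(x,y,\omega)$. The first summand of \eqref{eq:star} vanishes. The second is $\pi'_x\cdot\pi'_\omega$, which is nonnegative because $\pi'_x\cdot(\pi'_x-\pi'_\omega)\le1$. Every private coordinate other than $f$ contributes at least $0$. For the slab coordinate of $x$, this holds because its values at $x$ and $\omega$ have the same sign. Hence $\frac32-f(x)\le1$. The points $x>y$ are treated symmetrically.

So $f$ equals $\frac32$ on the class of $y$ and $\frac12$ elsewhere. By Lemma \ref{lem:count}, the classes of $\alpha$ and $\omega$ are points. The two coordinates given by Lemma \ref{lem:fan} are then ears, and (A) holds.

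\medskip
\textbf{Case 2: $\omega\notin W_3$.} We proceed in four steps.

\smallskip
\emph{Step 1: $m_3=2$.} Let $y\in W_3$. By \eqref{eq:star}, the sum of $\pi_\alpha\cdot\pi_\omega$, $(\pi'_y)^2$ and the $\eta$-term of $(\alpha,y,\omega)$ is $1$. If $\omega\in W_0$, this gives $(\pi'_y)^2=2$. The same follows if $\omega\in W_2$, unless $\pi_\alpha\cdot\pi_\omega=-2$.

In that exceptional case, $H(\alpha)=H'(\omega)$ and $H'(\alpha)=H(\omega)$. These two coordinates then cut $V_2$ in the same way, so $\cZ(\alpha)=\cZ(\omega)=\emptyset$. Every other $x\in W_2$ lies between $y$ and an end, so $\cZ(x)=\emptyset$ by \eqref{eq:star} and \eqref{eq:step}. Thus $m_2=2$. Also $(\pi'_y)^2\le3$ for all $y\in W_3$, so $m_3\le3$ by Lemma \ref{lem:fan}. This contradicts \eqref{eq:hyp}.

Hence $(\pi'_y)^2=2$ for all $y\in W_3$, and $m_3=2$.

\smallskip
Fix $y_0\in W_3$, and choose signs so that all private coordinates equal $-\frac12$ at $y_0$. Put $\hat x=\eta_x-\eta_{y_0}$. Its entries are $0$ or $1$, except for one entry $-1$ or $2$ when $x\in W_0$. Let $\mathcal L$ and $\mathcal R$ be the sets of points of $W_0\cup W_2$ to the left and to the right of $y_0$. The triples centered at $y_0$ give
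\begin{equation}\label{eq:LR}
\pi_x\cdot\pi_w+\hat x\cdot\hat w=-1\qquad(x\in\mathcal L,\ w\in\mathcal R).
\end{equation}
Let $\cA$ be the set of private coordinates at which $\hat\alpha$ is $1$.

\smallskip
\emph{Step 2: the slab coordinates.} For $x\in\mathcal L\cap W_0$, the triple $(\alpha,x,y_0)$ gives $\hat x\cdot(\hat x-\hat\alpha)=1$. For $w\in\mathcal R\cap W_0$, equation \eqref{eq:LR} gives $\hat\alpha\cdot\hat w=-1$. We read off the following.
\begin{enumerate}[label=(\alph*)]
\item If $x\in\mathcal L\cap W_0$ has slab coordinate $f$, then $\hat x_f=-1$ and $f\notin\cA$. All entries $1$ of $\hat x$ are at coordinates in $\cA$.
\item If $w\in\mathcal R\cap W_0$ has slab coordinate $g$, then $\hat w_g=-1$ and $g\in\cA$. The vector $\hat w$ vanishes on the rest of $\cA$.
\end{enumerate}
In particular each slab coordinate has only one box, and each class in $W_0$ lies on one side of $y_0$.

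For $x,f,w,g$ as in (a) and (b), equation \eqref{eq:LR} becomes $\hat x_g+\hat w_f=1$. So $g$ is constant on the class of $x$, and $f$ is constant on the class of $w$. By (a) and (b), a slab coordinate has entry $0$ on the other classes of $W_0$ on its own side. Thus every slab coordinate is constant on every class in $W_0$.

Statements (a) and (b) hold for every choice of $y_0\in W_3$. They say that a slab coordinate has the same sign at $y_0$ as on its slab. So it is constant on $W_3$.

Finally let $x\in W_2$, and let $v\in W_0$ have slab coordinate $f$. If $x$ and $v$ are on opposite sides of $y_0$, then $\hat x\cdot\hat v=-1$ by \eqref{eq:LR}, so $\hat x_f=1$. Suppose they are on the same side. If $x$ were between $v$ and $y_0$, then \eqref{eq:star} would give $1=\pi_x^2+\hat x\cdot(\hat x-\hat v)\ge2$. So $v$ is between $x$ and $y_0$. Then $\hat v\cdot(\hat v-\hat x)=1$, which forces $\hat x_f=0$. Thus slab coordinates are constant on $\mathcal L\cap W_2$ and on $\mathcal R\cap W_2$. We have also shown that $\mathcal R\cap W_2$ is empty if $\omega\in W_0$.

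\smallskip
\emph{Step 3: $W_2$ is regular.} For $x<x'$ in $\mathcal L\cap W_2$, the triple $(x,x',y_0)$ gives
\begin{equation}\label{eq:left}
\pi_{x'}\cdot(\pi_{x'}-\pi_x)+\hat x'\cdot(\hat x'-\hat x)=1,
\end{equation}
and both summands are nonnegative. If $\omega\in W_0$, then $W_2\subset\mathcal L$, and Lemma \ref{lem:fan} applies with $x_1=\alpha$.

Now let $\omega\in W_2$. By Step 1 and \eqref{eq:LR}, we have $\pi_\alpha\cdot\pi_\omega=-1$ and $\hat\alpha\cdot\hat\omega=0$. After reversing $V_2$ if necessary,
\[
H'(\alpha)=H(\omega)=:H_*,\qquad H(\alpha)\ne H'(\omega).
\]
Let $x\in\mathcal L\cap W_2$. By \eqref{eq:LR} we have $\pi_x\cdot\pi_\omega<0$, so $H'(x)=H_*$ or $H(x)=H'(\omega)$. By \eqref{eq:left} and \eqref{eq:step}, we also have $H'(x)=H_*$ or $H(x)=H(\alpha)$. Hence $H'(x)=H_*$, and $\cZ(x)\subset\cZ(\alpha)$. Symmetrically, $H(w)=H_*$ and $\cZ(w)\subset\cZ(\omega)$ for $w\in\mathcal R\cap W_2$. In particular each class of $W_2$ lies on one side of $y_0$.

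We claim that $H(x)\ne H'(w)$ for all such $x$ and $w$. If $x$ is in the class of $\alpha$, we may replace it by $\alpha$. Otherwise \eqref{eq:left} shows that $\hat x\le\hat\alpha$ entrywise. So we may assume $\hat x\le\hat\alpha$, and likewise $\hat w\le\hat\omega$. Then $\hat x\cdot\hat w=0$, and \eqref{eq:LR} gives $\pi_x\cdot\pi_w=-1$. If $H(x)=H'(w)$, this product would be $-2$. This proves the claim.

So there are $\nu_2+1$ separating coordinates. The pockets are those of $\cZ(\alpha)$, on one side of the cut of $H_*$, and those of $\cZ(\omega)$, on the other. As in Lemma \ref{lem:fan}, every coordinate is constant on each of them, so they are single points. Hence $W_2$ is regular. The only box of $H(\alpha)$ is the product of the class of $\alpha$, $\{\alpha_2\}$ and $V_3$.

\smallskip
\emph{Step 4: conclusion.} By Steps 2 and 3, Lemma \ref{lem:count} applies. So the class of $\alpha$ is a point, and the coordinate found in Step 3 is an ear. Since $m_3=2$, (B) holds. This completes the proof of Theorem \ref{thm:ears}. \qed

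\section{Weighted Projective Planes (Proof of Theorem \ref{thm:main})}

Under the hypotheses of Theorem \ref{thm:main}, $S$ has exactly three singular points by Theorem \ref{thm:AMY}, and all $m_i\ge3$. So alternative (A) of Theorem \ref{thm:ears} holds. It remains to prove the following.

\begin{proposition}\label{prop:wps}
If \textup{(A)} holds, then $S\cong\CP(p_1,p_2,p_3)$.
\end{proposition}

\begin{proof}
Let $C_3$ and $C_2$ be the classes given by Lemma \ref{lem:ear}, numbered so that $C_i$ misses the chain over $P_i$. Put
\[
C_1=-K_{\tilde S}-D-C_2-C_3 .
\]
On each chain, $-(K_{\tilde S}+D)\cdot D_j=\delta_{j1}+\delta_{jl}$. So $C_1$ misses the first chain and meets the other two at their remaining ends. Moreover $C_1\cdot C_2=-(K_{\tilde S}+D)\cdot C_2+1=0$, and likewise $C_1\cdot C_3=0$.

By Lemma \ref{lem:deg}(3), $\deg C_i\deg C_j=p_ip_j$ for $i\ne j$. Hence $\deg C_i=\pm p_i$, with a common sign. Therefore
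\[
K_S^2=\frac{(p_1+p_2+p_3)^2}{n}>\frac{3(p_1p_2+p_2p_3+p_3p_1)}{n}=3e_{\rm orb}(S),
\]
where the inequality is strict because the $p_i$ are distinct. By Theorem \ref{thm:BMY}, $-K_S$ is ample. So $\deg C_i=p_i$ and $-K_S=(p_1+p_2+p_3)H$.

By Lemma \ref{lem:deg}(2), the point $P_i$ has type $\frac1{p_i}(p_j,p_k)$, and $p_jH$ and $p_kH$ are locally the classes of the two coordinate axes. So the singularities of $S$, together with the local classes of $H$, are those of $\CP(p_1,p_2,p_3)$ and $\mathcal O(1)$.

The Riemann--Roch formula for Weil divisors has correction terms that depend only on these local data \cite{Bla95}. So $\chi(S,aH)=\chi(\CP(p_1,p_2,p_3),\mathcal O(a))$ for all $a$. For $a\ge0$, the higher cohomology vanishes on both surfaces by the Kawamata--Viehweg theorem. Hence
\[
R=\bigoplus_{a\ge0}H^0(S,\mathcal O_S(aH))
\]
has the Hilbert function of a polynomial ring with generators of degrees $p_1,p_2,p_3$.

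We show that $R$ is such a ring. Renumber so that $p_1<p_2<p_3$. As $\Cl(S)=\Z H$, a homogeneous element of $R$ factors whenever its divisor decomposes.

Choose nonzero $x_1\in R_{p_1}$ and $x_2\in R_{p_2}$. In degrees below $p_2$, the ring $R$ agrees with $\C[x_1]$. So the divisors $F_1$ and $F_2$ of $x_1$ and $x_2$ are prime, and they are distinct. A weighted homogeneous polynomial in $x_1,x_2$ is a product of the variables and of binomials $x_2^{p_1}-\lambda x_1^{p_2}$, and none of these is zero in $R$. So $x_1$ and $x_2$ are algebraically independent. Hence $R$ agrees with $\C[x_1,x_2]$ in degrees below $p_3$, and there is an element $x_3\in R_{p_3}$ outside this subring. Its divisor $F_3$ is prime.

Let $\varphi=x_2^{p_1}/x_1^{p_2}$. Since $q(\tilde S)=0$, the algebraic closure of $\C(\varphi)$ in $\C(S)$ has the form $\C(\psi)$. Write $\varphi$ as a rational function of $\psi$, of degree $e$. Different members of the pencil defined by $\psi$ have no common component, and the divisor of $\varphi$ is $p_1F_2-p_2F_1$. So this rational function has a single zero and a single pole, and $e$ divides both $p_1$ and $p_2$. Thus $e=1$.

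Suppose that $x_1,x_2,x_3$ were algebraically dependent. Then $x_3^{p_1}/x_1^{p_3}$ would be algebraic over $\C(\varphi)$, and so would lie in $\C(\varphi)$. Its divisor of zeros $p_1F_3$ would be a sum of members of the pencil defined by $\varphi$. These members have degree $p_1p_2$, so $p_3$ would divide $p_1p_2$, which is false.

So $\C[x_1,x_2,x_3]$ is a polynomial subring of $R$ with the same Hilbert function. It therefore equals $R$, and $S=\operatorname{Proj}R=\CP(p_1,p_2,p_3)$.
\end{proof}

\section{The Case of One Rational Double Point (Proof of Theorem \ref{thm:second})}

\subsection{Obstructions}
The hypotheses of Theorem \ref{thm:second} imply \eqref{eq:hyp}, so Theorem \ref{thm:ears} applies.

If (A) holds, then by Proposition \ref{prop:wps} we have $S\cong\CP(p,q,t)$, where $t$ is the order of the rational double point. This point has type $\frac1t(p,q)$, so $p+q=bt$ for some $b$. The other two points have types $\frac1p(q,t)=\frac1p(b,1)$ and $\frac1q(p,t)=\frac1q(b,1)$. This is \eqref{eq:type} with $a=1$.

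Suppose that (B) holds, and write $(p,q,t)$ for $(p_1,p_2,p_3)$, so that $P_3$ has type $A_{t-1}$. Let $C$ be the class given by the ear, and let $D'$ be the sum of the chains over $P_1$ and $P_2$. Put
\[
C'=-K_{\tilde S}-D'-C .
\]
Both $C$ and $C'$ miss the third chain. They meet each of the other two at opposite ends, and $C\cdot C'=0$. By Lemma \ref{lem:deg}, their degrees are multiples of $t$ with product $t(p+q)$. So up to a common sign they are $at$ and $bt$, where $a,b\ge1$ and $abt=p+q$. The points $P_1$ and $P_2$ have types $\frac1p(a,b)$ and $\frac1q(a,b)$, and
\[
K_S^2=\frac{(at+bt)^2}{pqt}=\frac{(a+b)^2t}{pq}.
\]

It remains to show that $d=\gcd(a,b)$ is $1$. By Lemma \ref{lem:real} below, $S(p,q;a/d,b/d)$ is a $\Q$-homology $\CP^2$ with singularities $\frac1p(a,b)$, $\frac1q(a,b)$ and $A_{d^2t-1}$. Its canonical class has the same square as $K_S$. Formula \eqref{eq:noether}, applied to both surfaces, gives $d^2t=t$. This proves the first part of Theorem \ref{thm:second}.

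\subsection{Realizations}
The second part is the following lemma.

\begin{lemma}\label{lem:real}
For $p,q,t,a,b$ as in \eqref{eq:type}, the surface $S=S(p,q;a,b)$ is a $\Q$-homology $\CP^2$ with the singularities \eqref{eq:type}. Its smooth locus is simply connected, $-K_S$ is ample, and $K_S^2=(a+b)^2t/pq$.
\end{lemma}

\begin{proof}
The affine cone $\{xy=z^a+w^b\}\subset\C^4$ is smooth away from the origin. Both $p$ and $q$ are prime to $abt$. So $\C^*$ acts freely on the punctured cone outside three orbits: the $x$-axis, the $y$-axis, and the curve $x=y=z^a+w^b=0$. The last is a single orbit because $\gcd(a,b)=1$. The stabilizers have orders $p$, $q$ and $t$. Transverse coordinates are $(z,w)$, $(z,w)$ and $(x,y)$, which gives the stated singularities.

The open set $\{x\ne0\}$ of $S$ is $\C^2/\mu_p$, and its complement is a curve homeomorphic to a sphere. So $S$ has the Betti numbers of $\CP^2$.

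The punctured cone is simply connected \cite[Theorem 5.2]{Mil68}, and it remains so after three curves are removed. What is left is a $\C^*$-bundle over $S^0$, so $\pi_1(S^0)=1$. Finally, adjunction gives $K_S=\mathcal O(-(a+b)t)$, and $\mathcal O(1)^2=1/pqt$.
\end{proof}

We close with an example, in the spirit of \cite{HK12}, which shows that some hypothesis on the multiplicities is needed.

\begin{example}\label{ex}
Take the rational elliptic surface with singular fibers $I_6$, $I_3$, $I_2$, $I_1$ \cite{MP86}, and a section $O$. Blow up a node of $I_6$ on the component that meets $O$. Blow up the node of $I_1$, and then three more times the point where one fixed branch of this fiber meets the newest exceptional curve. Now contract $O$.

The resulting surface has Picard number $14$. It contains the chain $[3,2,2,2,2,2,6,2,2,2]$, of determinant $229$, and disjoint chains $A_2$ and $A_1$ in the other two fibers. Contracting the three chains gives a $\Q$-homology $\CP^2$ with multiplicities $(2,2,7)$.

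The square of $|H_1(S^0;\Z)|$ divides $2\cdot3\cdot229$, so $H_1(S^0;\Z)=0$. The last exceptional curve has $K_S$-degree $-1+\frac{212}{229}+\frac{53}{229}>0$, so $K_S$ is ample. One computes $K_S^2=\frac{54}{229}$.

By \eqref{eq:noether}, $K_S^2$ depends only on the singularities. A weighted projective plane with these orders has $K^2>3e_{\rm orb}>1$. A type \eqref{eq:type} with these orders has $K^2\ge4(\frac1p+\frac1q)>1$. So this singularity type is on neither list.
\end{example}

\end{document}
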